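\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Complete decay of the inflaton condensate by resonant particle production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the late-time behavior of the semiclassical equations of reheating in flat space, with all momentum modes, full backreaction and no cutoff. For any finite-energy state, we prove that the energy density left in the inflaton is at most of order $M^4/g^2$, where $M$ is the mass of the created particles. If $M^2\le 3m^2/4$, up to an explicit correction of order $g^2$ to the inflaton mass $m$, the inflaton loses all its energy, whatever its initial amplitude. There is therefore no energy threshold for complete decay. For a self-coupling $\lambda\ge 5g^2/3$ the decay is complete up to $M=m$, with the same correction, and above this mass we construct exact undamped solutions.
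\end{abstract}
\maketitle

Inflation leaves the energy of the universe in a homogeneous oscillating field, which must then hand it over to particles. Parametric resonance starts this transfer very rapidly \cite{TB,KLS}. How it ends depends on backreaction, because the particles detune the resonance that creates them. Palma and C\'ardenas \cite{PC} studied this question for one classical and one quantum oscillator, through an equation with a centrifugal barrier for the width $R$ of the quantum state. The saturation they observed led them to suggest an energy threshold for efficient production. They left aside the infinite system for the widths $R_k$ of all the modes of a field.

Even in flat space, that system has been treated mainly by numerical and perturbative methods. Its renormalized form was integrated numerically in \cite{BDL}. For the related large-$N$ model, numerical and multiple-scale analyses indicate that the condensate decays as a power of time \cite{BDS}. Complete decay is also found in a small-field expansion \cite{Ai}, and energy conservation has been used to argue for stationary final states \cite{HCB}. We know of no proof of decay at arbitrary amplitude, and of no rigorous bound on what survives that is independent of the initial energy.

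In this letter we obtain both. Energy conservation forces the late-time mass of the created field to be a reflectionless potential, that is, a background which creates no particles. A reflectionless potential can accommodate an oscillating inflaton only below a certain amplitude, which gives the bound (\ref{ceiling}). It also obeys a nonlinear bandwidth inequality, Eq.~(\ref{bern}), which excludes the remaining oscillations when the created particles are light. Exact periodic solutions show that a condition on the masses is necessary.

We take a classical homogeneous inflaton $\phi(t)$ and a quantum field $\hat\chi$ in $3+1$ flat dimensions, with
\begin{equation}
{\cal L}=\tfrac12\dot\phi^2-\tfrac12m^2\phi^2-\tfrac14\lambda\phi^4+\tfrac12(\partial\hat\chi)^2-\tfrac12(M^2+g^2\phi^2)\hat\chi^2 ,
\end{equation}
where $g>0$, $\lambda\ge0$ and $M>0$. The case $M=0$ is discussed at the end. We write
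\[
F=g^2\phi^2,\quad U=M^2+F,\quad \Omega_k^2=k^2+U,\quad \ell=\frac{\lambda}{g^2},\quad \int_k=\int\frac{k^2dk}{2\pi^2}.
\]
The state of $\hat\chi$ is homogeneous and isotropic, with zero mean. Its modes obey
\begin{equation}
\ddot u+(E+U)u=0,\qquad E=k^2. \label{mode}
\end{equation}
Let $u_1,u_2$ be the fundamental solutions normalized at $t=0$. The variance of the mode $k$ is $R_k^2=Q_k(u_1,u_2)$, where the positive quadratic form $Q_k$ is the initial covariance matrix. The uncertainty principle gives $\det Q_k=\nu_k^2/4$ with $\nu_k\ge1$. Hence
\begin{equation}
\ddot R_k+\Omega_k^2R_k-\frac{\nu_k^2}{4R_k^3}=0, \label{erm}
\end{equation}
which for $k=0$, $\nu_k=1$ is the equation of \cite{PC}. The energy of the mode above its instantaneous ground state is
\begin{equation}
\epsilon_k=\frac12\Big[\dot R_k^2+\frac{\nu_k^2}{4R_k^2}+\Omega_k^2R_k^2-\Omega_k\Big]\equiv\Omega_kn_k\ge0 .
\end{equation}

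After renormalization of $m^2$ and $\lambda$, the zero-point part $\int_k1/2\Omega_k$ of $\langle\hat\chi^2\rangle$ produces the one-loop potential $V$, with $V(0)=0$ and
\begin{equation}
\frac{V'(\phi)}{\phi}=m^2+\lambda\phi^2+\frac{g^2}{16\pi^2}\Big[M^2\ln\frac{U}{M^2}+F\ln\frac{U}{m^2}\Big]. \label{pot}
\end{equation}
Thus $m$ is the inflaton mass in the vacuum. The inflaton equation is
\begin{equation}
\ddot\phi+V'(\phi)+g^2\Sigma\,\phi=0,\qquad \Sigma=\lim_{K\to\infty}\Sigma_K,\qquad \Sigma_K=\int_{k<K}\Big(R_k^2-\frac1{2\Omega_k}\Big), \label{infl}
\end{equation}
and the energy density is
\begin{equation}
\rho=\tfrac12\dot\phi^2+V(\phi)+\int_k\epsilon_k .
\end{equation}
A solution will mean a $C^1$ function $\phi$ and widths $R_k$ satisfying (\ref{erm}), such that $\rho$ is locally bounded and (\ref{infl}) holds in the sense of distributions.

These are the one-loop equations of \cite{BDL,HCB}, written in the variables of \cite{PC}. The continuum of modes is essential. With finitely many modes the flow is Hamiltonian with compact energy surfaces, so almost every orbit is recurrent.

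To state the results we define
\begin{equation}
\mu^2=m^2-\frac{g^2}{32\pi^2}(m^2+M^2),
\end{equation}
and assume $\mu^2>0$. At weak coupling $\mu$ is very close to $m$. We will show that a global solution exists for all data of finite energy, that every solution conserves $\rho$, and that the following statements hold.

(i) For any masses, every solution satisfies
\begin{equation}
\limsup_{t\to\infty}\,g^2(\dot\phi^2+\mu^2\phi^2)\le h_*\equiv M^2\Big[\sqrt{(\mu^2-M^2)^2+\tfrac14M^4}-(\mu^2-M^2)\Big]. \label{ceiling}
\end{equation}
In particular $h_*<(1+\sqrt5/2)M^4$, whatever the initial energy.

(ii) If $M<\mu$ and
\begin{equation}
\big(1-\tfrac35\ell\big)\min(h_*,2g^2\rho)<\tfrac23\mu^2(\mu^2-M^2), \label{crit}
\end{equation}
then
\begin{equation}
\phi\to0,\qquad \dot\phi\to0,\qquad \int_k\Omega_kn_k\to\rho\qquad(t\to\infty). \label{decay}
\end{equation}

(iii) If $M>m$ and $\ell>1+g^2/16\pi^2$, there are periodic solutions of finite energy with $\phi\not\equiv0$.

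Condition (\ref{crit}) holds \emph{for every energy and every $\lambda\ge0$ when $M^2\le\frac34\mu^2$}. Indeed $h_*$ increases with $M$ at fixed $\mu$, and at $M^2=\frac34\mu^2$ it equals $\frac3{32}(\sqrt{13}-2)\mu^4<\frac16\mu^4$. The condition holds in the whole range $M<\mu$ if $\ell\ge5/3$, or if $3g^2\rho<\mu^2(\mu^2-M^2)$.

We begin with the control of high momenta, which gives existence and energy conservation. Since $F\ln(2F/em^2)\ge-m^2/2$ and $1-\ln2<1/2$, Eq.~(\ref{pot}) implies
\begin{equation}
\frac{V'(\phi)}{\phi}-\frac{g^2(1-\ln2)}{16\pi^2}\,U\ge\mu^2+\ell F. \label{Vbound}
\end{equation}
Hence $V\ge\mu^2\phi^2/2$, and $\rho$ bounds $\phi$, $\dot\phi$ and $\int_k\epsilon_k$ separately. Put $y_k=R_k\dot R_k$. The definition of $n_k$ and Eq.~(\ref{erm}) give, respectively,
\begin{align}
\big(\Omega_kR_k^2-n_k-\tfrac12\big)^2+y_k^2&=\big(n_k+\tfrac12\big)^2-\tfrac14\nu_k^2\le n_k^2+n_k, \label{id1}\\
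R_k^2-\frac1{2\Omega_k}&=\frac{\epsilon_k}{\Omega_k^2}-\frac{\dot Uy_k}{2\Omega_k^4}-\frac{d}{dt}\frac{y_k}{2\Omega_k^2}. \label{id2}
\end{align}
We integrate (\ref{id2}) over $k>K$, calling $a_K$ the integral of the first two terms and $b_K=-\int_{k>K}y_k/2\Omega_k^2$. By (\ref{id1}) and the Schwarz inequality, for large $K$,
\begin{equation}
\Sigma=\Sigma_K+a_K+\dot b_K,\qquad |a_K|+|b_K|\le C/K,\qquad|\Sigma_K|\le C\sqrt{\ln K}. \label{tail}
\end{equation}
In such estimates $m$ is the unit of mass, and $C$ depends only on the parameters and on a bound for $\rho$. For $p_K=\dot\phi+g^2b_K\phi$, Eq.~(\ref{infl}) becomes
\begin{equation}
\dot p_K=-V'-g^2\phi(\Sigma_K+a_K)+g^2b_K\dot\phi . \label{pK}
\end{equation}
Using $\dot\epsilon_k=g^2\phi\dot\phi\,(R_k^2-1/2\Omega_k)$, we find
\[
\frac{d}{dt}\Big[\tfrac12p_K^2+V+\int_{k<K}\epsilon_k\Big]=-g^2b_K\phi\,(V'+g^2\phi\Sigma_K)+g^2p_K(b_K\dot\phi-a_K\phi).
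\]
The right side is $O(\sqrt{\ln K}/K)$. Letting $K\to\infty$ shows that $\rho$ is conserved, so (\ref{tail}) is uniform in time. By (\ref{pK}), $\dot\phi$ is within $C/K$ of a Lipschitz function for every $K$, and is therefore uniformly continuous.

For existence, replace $\Sigma$ by $\Sigma_\Lambda$, and write $R_k=|f_k|$ with $f_k$ a complex solution of (\ref{mode}). We obtain a locally Lipschitz differential equation for $(\phi,\dot\phi,f,\dot f)$, with $f,\dot f\in L^2(k<\Lambda)$. Its conserved energy is at most $\rho$, so its solution is global. The estimates above are uniform in $\Lambda$. As $\Lambda\to\infty$, a subsequence of $\phi$ therefore converges in $C^1$ on bounded intervals. The modes converge for $k<K$, and (\ref{tail}) controls the rest, so the limit solves (\ref{infl}). Its energy is bounded by Fatou's lemma. Uniqueness will not be needed.

Let us now turn to late times. Given any solution and any sequence $t_n\to\infty$, a subsequence of $\phi(t_n+t)$ converges in $C^1$ on bounded intervals to a function $\varphi(t)$ on the whole line. In the proofs of (i) and (ii), $F$ and $U$ will denote the limits $g^2\varphi^2$ and $M^2+g^2\varphi^2$.

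We read (\ref{mode}) as a Schr\"odinger equation with time as the coordinate. For ${\rm Im}\,E>0$, let $u_\pm$ be the solutions that are square integrable at $\pm\infty$, and let $w_\pm(E,t)=\pm\dot u_\pm/u_\pm$ be the Weyl functions. A potential is called reflectionless if $w_+(E+i0,t)=-\overline{w_-(E+i0,t)}$ for almost every $E>0$. Such potentials are known examples of backgrounds without particle production \cite{Vac}. To show that the dynamics selects them, we use two theorems on bounded potentials on a half line.

(a) Let $T_E(t)$ be the transfer matrix. The energies at which $\liminf_{L\to\infty}L^{-1}\int_0^L\|T_E\|^2dt$ is finite form an essential support of the absolutely continuous spectrum (Last and Simon \cite{LS}, Sec.~3).

(b) If that support contains $(0,\infty)$, every limit of translates of the potential by $t_n\to\infty$ is reflectionless (Remling \cite{Rem}, Theorem 4.1, which builds on \cite{BP}).

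In our problem $Q_k$ is positive definite, so $\|T_{k^2}(t)\|^2\le C_k(1+\epsilon_k(t))$. Since $\int_k\epsilon_k\le\rho$ at all times, Fatou's lemma shows that the condition in (a) holds for almost every $k$. By (b), the limit $U$ is reflectionless.

Bounded reflectionless potentials are smooth and have the Marchenko representation \cite{Mar}. The function $P(z,t)=w_-(-z^2,t)$ continues from the second quadrant of the $z$ plane as
\begin{equation}
P(z,t)=z+\int\frac{d\sigma_t(x)}{x-z},\qquad \dot P=P^2-z^2+U, \label{march}
\end{equation}
where $\sigma_t$ is a positive measure supported in $x^2\le\sup U$. Expanding in $1/z$, the moments $s_j=\int x^jd\sigma_t$ satisfy
\begin{equation}
s_0=U/2,\qquad \dot s_j=2s_{j+1}-\sum_{i=0}^{j-1}s_is_{j-1-i}. \label{mom}
\end{equation}
Thus every derivative of $U$ is bounded. For real $k>0$ we also have
\begin{equation}
{\rm Im}\,P(ik,t)\ge k,\qquad |P(ik,t)-ik|\le U/2k. \label{Pbound}
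\end{equation}

Our next task is a lower bound on the inflaton frequency. This is not immediate, because squeezing can make $\Sigma$ negative. We claim that, for each $t$ and $K$,
\begin{equation}
\liminf_{n\to\infty}\int_{k<K}R_k^2(t_n+t)\ge\int_{k<K}G_k,\qquad G_k=\frac{k}{2k^2+U(t)}. \label{var}
\end{equation}
It suffices to prove this on compact intervals of positive $k$.

Suppose first that $Q_k$ is independent of $k$ on such an interval and has determinant $1/4$. Then $R_k^2=|f|^2$, where $f$ solves the original mode equation with data independent of $E$, and $\tilde P=-\dot f/f$ has ${\rm Im}\,\tilde P=1/(2|f|^2)$ for real $E$. The identity $\frac{d}{dt}{\rm Im}(-\dot f\bar f)=|f|^2\,{\rm Im}\,E$ shows that $\tilde P$ is analytic, with positive imaginary part, for ${\rm Im}\,E\ge0$. For bounded potentials the Weyl discs shrink to a point, so $\tilde P(E,t_n+t)\to w_-(E,t)$ when ${\rm Im}\,E>0$. The boundary measures of these Herglotz functions then converge, that is, ${\rm Im}\,\tilde P\,dk\to{\rm Im}\,P(ik,t)\,dk$ weakly. Now
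\begin{equation}
|f|^2\ge2G_k-G_k^2/|f|^2=2G_k-2G_k^2\,{\rm Im}\,\tilde P, \label{tangent}
\end{equation}
and ${\rm Im}\,P\le1/(2G_k)$ by (\ref{Pbound}). This proves the claim in this case, and hence also when $Q_k$ is a step function of determinant $1/4$.

For a general measurable $Q_k$, choose such a step function $\tilde Q_k$ with $Q_k\ge(1-\delta)\tilde Q_k$ outside a set of measure $\delta$. On the exceptional set use $R_k^2\ge0$. The right side of (\ref{tangent}) is at most $2G_k$, so the loss is $O(\delta)$, uniformly in $n$. Letting $\delta\to0$ gives (\ref{var}).

We can now take the limit of the inflaton equation. By (\ref{tail}), the primitives of $V'/\phi+g^2\Sigma$ at the times $t_n+t$, normalized at $t=0$, are equicontinuous. Along a subsequence they converge locally uniformly, and we call $W$ the distributional derivative of the limit. An elementary integration gives
\[
\int_k\Big(G_k-\frac1{2\sqrt{k^2+U}}\Big)=-\frac{1-\ln2}{16\pi^2}\,U .
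\]
We integrate (\ref{var}) over a time interval with Fatou's lemma, let $K\to\infty$ in (\ref{tail}), and use (\ref{Vbound}). The result is
\begin{equation}
\ddot\varphi+W\varphi=0,\qquad W\ge\mu^2+\ell F. \label{limit}
\end{equation}

In particular $W$ is a positive measure without atoms. By Gronwall's inequality, either $\varphi\equiv0$ or all the zeros of $\varphi$ are simple. We consider the second case. Since $\varphi^2$ is smooth, so is $\varphi$. Local finiteness of $W=-\ddot\varphi/\varphi$ forces $\ddot\varphi$ to vanish at the zeros, so $W$ is smooth too. By Sturm comparison, consecutive zeros are at most $\pi/\mu$ apart, and between them $|\varphi|$ is concave.

The bound (i) comes from examining one zero. Let $h=g^2\dot\varphi^2$ at that instant. There
\[
U=M^2,\qquad\dot U=0,\qquad\ddot U=2h,\qquad U^{(4)}=-8hW .
\]
On the other hand, Eq.~(\ref{mom}) gives
\[
\dot s_0=2s_1,\qquad\ddot s_0=4s_2-2s_0^2,\qquad s_0^{(4)}=16s_4-48s_0s_2-40s_1^2+16s_0^3 .
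\]
Comparing the two,
\[
2s_0=M^2,\qquad 8s_2=M^4+2h,\qquad16s_4=M^6+6M^2h-4hW .
\]
Positivity of $\sigma_t$ requires $s_2^2\le s_0s_4$, which reads
\begin{equation}
h^2+2M^2(W-M^2)\,h\le M^8/4 .
\end{equation}
With $W\ge\mu^2$ this gives $h\le h_*$. The quantity $\dot\varphi^2+\mu^2\varphi^2$ has derivative $-2(W-\mu^2)\varphi\dot\varphi$, so between two zeros it is largest at an endpoint. Hence $g^2(\dot\varphi^2+\mu^2\varphi^2)\le h_*$ at all times. The sequence $t_n$ was arbitrary, and (i) follows. Together with the energy bound, we also obtain
\begin{equation}
\mu^2F\le\min(h_*,2g^2\rho). \label{Fmax}
\end{equation}

To prove (ii) we must exclude oscillations below this amplitude. In perturbation theory, a background that creates no pairs has no frequencies above $2M$, so $\int\ddot F^2\le4M^2\int\dot F^2$. We will show that the exact counterpart is
\begin{equation}
\int_{\tau_1}^{\tau_2}\big[\ddot F^2-(4M^2+10F)\dot F^2\big]dt\le B(\tau_1,\tau_2). \label{bern}
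\end{equation}
Here $B$ is bounded uniformly in $\tau_1<\tau_2$. Moreover, if $F\to0$ as $|t|\to\infty$, then $B\to0$ as $\tau_1\to-\infty$ and $\tau_2\to\infty$.

Let $\tilde F=\zeta F$, where $\zeta$ equals one on $[\tau_1,\tau_2]$ and falls to zero along fixed smooth ramps of unit length. Consider $\ddot u+(\omega^2+\tilde F)u=0$. The solution that equals $e^{-i\omega t}$ in the past becomes $\alpha e^{-i\omega t}+\beta e^{i\omega t}$ in the future, with $|\alpha|^2=1+|\beta|^2$. Let $\omega^2=-\kappa_j^2$ be the bound states. Two of the Zakharov--Faddeev trace identities \cite{ZF} are
\begin{align}
\int\big(\dot{\tilde F}^2-2\tilde F^3\big)dt&=-\frac{64}{5}\sum_j\kappa_j^5+\frac{64}{\pi}\int_0^\infty\omega^4\ln|\alpha|\,d\omega, \label{zf1}\\
\int\big(\ddot{\tilde F}^2-10\tilde F\dot{\tilde F}^2+5\tilde F^4\big)dt&=\frac{256}{7}\sum_j\kappa_j^7+\frac{256}{\pi}\int_0^\infty\omega^6\ln|\alpha|\,d\omega . \label{zf2}
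\end{align}
The sharp Lieb--Thirring inequalities \cite{LT} give
\[
\sum_j\kappa_j^5\le\frac5{32}\int\tilde F^3dt,\qquad\sum_j\kappa_j^7\le\frac{35}{256}\int\tilde F^4dt .
\]
Subtract $4M^2$ times (\ref{zf1}) from (\ref{zf2}). The bound states contribute at most $\int(8M^2\tilde F^3+5\tilde F^4)dt$, which cancels the same terms on the left. Frequencies $\omega<M$ give a nonpositive contribution. Therefore
\begin{equation}
\int\big[\ddot{\tilde F}^2-(4M^2+10\tilde F)\dot{\tilde F}^2\big]dt\le\frac{256}{\pi}\int_M^\infty\omega^4(\omega^2-M^2)\ln|\alpha|\,d\omega. \label{zf3}
\end{equation}
The contribution of the ramps to the left side has the properties claimed for $B$, because all derivatives of $F$ are bounded and therefore tend to zero if $F$ does.

For the right side, put $\omega^2=k^2+M^2$. The equation $\dot P=P^2+\omega^2+\tilde F$ acts on the upper half plane by real M\"obius maps, so it preserves the hyperbolic distance $d$. Let $P_1$ and $P_2$ be its solutions equal to $i\omega$ in the past and in the future, respectively. In the future $|P_1-i\omega|/|P_1+i\omega|=|\beta/\alpha|$, which means $|\alpha|=\cosh[d(P_1,P_2)/2]$. On $[\tau_1,\tau_2]$ the function $P(ik,t)$ of (\ref{march}) is a third solution. The triangle inequality then yields
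\begin{equation}
\ln|\alpha|\le\tfrac18(d_1+d_2)^2,\qquad d_j=d\big(P_j(\tau_j),P(ik,\tau_j)\big).
\end{equation}
Each $d_j$ involves the evolution through one ramp only.

For $k$ in a bounded range, $P_j(\tau_j)$ stays in a compact subset of the upper half plane, and (\ref{Pbound}) gives $d_j\le C(1+|\ln k|)$. For large $k$, take the truncated series $z-\sum_{r<N}s_rz^{-r-1}$ at $z=ik$, with $s_r$ computed from (\ref{mom}) for $M^2+\tilde F$. It solves the Riccati equation up to $O(k^{-N})$, so its distance from an exact solution changes by $O(k^{-N})$ along a ramp. To the same order it equals $i\omega$ at the outer end and $P(ik,\tau_j)$ at the inner end. Hence $d_j\le C_Nk^{-N}$ for every $N$, and the right side of (\ref{zf3}) is uniformly bounded.

Finally, suppose $F\to0$ as $|t|\to\infty$. By (\ref{mom}) the moments of $\sigma_t$ tend to those of the constant potential. The supports are bounded, so the measures converge and $P(ik,t)\to i\omega$. Also $P_j(\tau_j)\to i\omega$. Thus $d_j\to0$ for each $k$, and dominated convergence completes the proof of (\ref{bern}).

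We now evaluate (\ref{bern}) with $\tau_1,\tau_2$ zeros of $\varphi$. Integrate the derivatives of $\varphi^3\dot\varphi$, $\varphi^5\dot\varphi$ and $\varphi\dot\varphi^3$ between them. With (\ref{limit}) and $\ddot F=2g^2(\dot\varphi^2-W\varphi^2)$, we obtain
\[
\int\dot F^2=\frac43\int WF^2,\qquad\int F\dot F^2=\frac45\int WF^3,\qquad\int\ddot F^2=\int\big(W\dot F^2+4W^2F^2\big).
\]
Since $W\ge\mu^2+\ell F$,
\begin{align}
B&\ge\int\Big\{\big[\mu^2-4M^2+(\ell-10)F\big]\dot F^2+4W(\mu^2+\ell F)F^2\Big\}dt\nonumber\\
&=8\int WF^2\Big[\tfrac23(\mu^2-M^2)-\big(1-\tfrac35\ell\big)F\Big]dt .
\end{align}
Under the hypotheses of (ii), Eq.~(\ref{Fmax}) bounds the last bracket below by a positive constant. Therefore $\int_{\tau_1}^{\tau_2}F^2dt\le CB$. As $B$ is bounded, $F$ is square integrable, and being Lipschitz it tends to zero. But then $B\to0$, so $\int F^2dt=0$, a contradiction. Every limit $\varphi$ thus vanishes identically. The convergence to $\varphi$ is in $C^1$ and $\rho$ is conserved, so (\ref{decay}) follows.

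For heavy particles the condensate can survive. The construction uses the Lam\'e equation with a single instability band, familiar from preheating without backreaction \cite{Lame}. We place that band at $k^2<0$ and solve the backreaction exactly. Let
\begin{equation}
\ddot\phi+(c+g^2\phi^2)\phi=0,\qquad0<c<M^2, \label{duff}
\end{equation}
and let $h$ be the value of $g^2\dot\phi^2$ at the zeros of $\phi$. Then $\dot F^2=4hF-4cF^2-2F^3$. Suppose $0<h<2M^2(M^2-c)$, and keep $\omega^2=k^2+M^2$. Substitution shows that
\begin{equation}
R_k^2=\nu_kN_k(D_k-F),\qquad D_k=2(\omega^2-c),\qquad N_k=\big[4D_k(\omega^2D_k-h)\big]^{-1/2}
\end{equation}
is positive and solves (\ref{erm}). We take $(\nu_k-1)N_k$ constant for $k<k_0$ and zero beyond. Then $\epsilon_k=O(k^{-5})$, so the energy is finite. Define $\eta=g^2\int_k(\nu_k-1)N_k$ and
\[
S_0=\int_k\Big(N_kD_k-\frac1{2\omega}\Big),\qquad S_1=\int_k\Big(N_k-\frac1{4\omega^3}\Big)-\frac{1+\ln(M^2/m^2)}{16\pi^2}.
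\]
The logarithms of $U$ cancel in $V'/\phi+g^2\Sigma$, because
\[
\int_k\Big(\frac1{2\Omega_k}-\frac1{2\omega}+\frac{F}{4\omega^3}\Big)=\frac{U\ln(U/M^2)-F}{16\pi^2}.
\]
What remains is affine in $F$, and (\ref{infl}) coincides with (\ref{duff}) provided
\begin{equation}
\eta=\ell-1-g^2S_1,\qquad c=m^2+g^2S_0+2\eta\big(M^2+\tfrac35k_0^2-c\big). \label{self}
\end{equation}

We use the first equation to define $\eta$, and need $\eta\ge0$. At $h=0$ we have $S_0=0$ and
\[
0\le\int_k\Big(N_k-\frac1{4\omega^3}\Big)\le\int_k\frac{M^2}{4k^2\omega^3}=\frac1{8\pi^2}.
\]
Under the hypotheses of (iii), $\eta$ therefore lies between positive constants for $m^2\le c<M^2$. The right side of the second equation exceeds $c$ at $c=m^2$. It is smaller than $c$ at some $c_1$ close to $M^2$, if $k_0$ is small. By continuity both inequalities, and the positivity of $\eta$ on $[m^2,c_1]$, persist for small $h>0$. The intermediate value theorem then solves (\ref{self}), which proves (iii).

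The same solutions show that (\ref{ceiling}) is nearly optimal. Take $M>m$, $\nu_k=1$ and any fixed $0<h<2M^2(M^2-m^2)$. For small $g$, Eq.~(\ref{self}) has a solution with $c=m^2+O(g^2)$ and $\ell=1+O(g^2)$. Letting $m/M\to0$, we see that the universal constant $1+\sqrt5/2\simeq2.12$ in (i) cannot be replaced by any number below $2$.

A shorter argument covers $M=0$, if $\int_{k<1}R_k^2$ is initially finite. The bounds on $a_K$ and $b_K$ are unchanged. The low-momentum part of $\Sigma_K$ is locally bounded in time because $\int_k\dot R_k^2\le2\rho$, so energy is still conserved. Hence $\phi(t_n+t)$ has locally uniform limits $\varphi$, and $U=g^2\varphi^2$ is reflectionless. Equation (\ref{mom}) gives $|\dot U|\le CU$, so $\varphi$ vanishes either everywhere or nowhere. In the second case $\Omega_k(t_n+t)$ is bounded away from zero on bounded intervals for large $n$, and the derivation of (\ref{limit}) applies. But (\ref{limit}) forces $\varphi$ to have zeros. Thus $\phi\to0$ for every amplitude. We make no claim about $\dot\phi$ in this case.

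To summarize, the semiclassical equations of reheating have no energy threshold for complete decay once all modes are kept and $M^2\le\frac34\mu^2$. For any mass, the surviving energy has a bound independent of the initial state. For $\lambda\ge5g^2/3$ and $g^2<32\pi^2/3$ there is instead a threshold in the mass, which we have located between $\mu$ and $m$. For smaller $\lambda$ and large energies the range $\frac34\mu^2<M^2<\mu^2$ remains open, and there we have only the bound (\ref{ceiling}). The proof gives no decay rate. The model omits rescattering into inflaton fluctuations \cite{KT} and the expansion of the universe, which is expected to interrupt the decay \cite{KLS}. Our result shows that, for light particles, mean-field backreaction alone cannot interrupt it.

\end{document}
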